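# CHANGING $q$ TO $-q$ WITHOUT CASE ANALYSIS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For a Chevalley group over $F_q$ whose Weyl group contains $-1$, Deligne and Lusztig defined an involution of the set of unipotent representations which changes $q$ to $-q$ in degree polynomials and $w$ to $ww_0$ in multiplicities. Their construction rests on a verification made type by type, with symbols and tables. We replace this verification by one argument valid in all types: a study of the variety $X_{w_0}$, followed by the equality case of the triangle inequality.

## INTRODUCTION

**0.1.** Let $G$ be a connected reductive group, defined and split over $F_q$, with Frobenius map $F$. We write $W$ for its Weyl group, $\lambda$ for the length function, $w_0$ for the longest element and $\nu$ for $\lambda(w_0)$. Throughout, $W$ is irreducible and

(a) $w_0=-1$ *in the reflection representation.*

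Representations and sheaves are taken over $\bar{\mathbf Q}_l$, where $l$ is a prime not dividing $q$. Let $\mathcal U$ be the set of unipotent representations of $G^F$. Each $\xi\in\mathcal U$ has a degree polynomial $D_\xi(u)\in\mathbf Q[u]$, with $\dim\xi=D_\xi(q)$. We denote its degree by $A_\xi$ and its order of vanishing at $0$ by $a_\xi$.

**0.2.** By [L84], $\mathcal U$ is a disjoint union of subsets $\mathcal U_c$, one for each family $c\subset\mathrm{Irr}(W)$. Each $\mathcal U_c$ has a parametrization $m\mapsto\xi_m$ by a set $M(\Gamma_c)$ attached to a finite group $\Gamma_c$. The invertible elements of $M(\Gamma_c)$ act on this set by a product $*$, recalled in 1.1.

**0.3.** Let $\mathcal B$ be the flag variety of $G$ and let $\mathcal O_w$ ($w\in W$) be the $G$-orbits on $\mathcal B\times\mathcal B$. Put
$$X_w=\{B\in\mathcal B;\ (B,F(B))\in\mathcal O_w\},\qquad R_w=\sum_i(-1)^iH^i_c(X_w).$$
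The coefficient of $\xi$ in a rational combination $R$ of elements of $\mathcal U$ is written $(\xi:R)$. Our aim is a new proof of the main result of [DL25].

**Theorem 0.4** (Deligne and Lusztig). *For each family $c$ there is an invertible element $m(c)\in M(\Gamma_c)$ satisfying 1.3(a) below. For any such elements, the rule $\xi_m^!=\xi_{m(c)*m}$ defines an involution of $\mathcal U$ preserving each $\mathcal U_c$, and for $\xi\in\mathcal U$, $w\in W$ we have*

(a) $D_\xi(-u)=(-1)^{A_\xi}D_{\xi^!}(u)$,

(b) $(\xi:R_w)=(-1)^{A_\xi}(\xi^!:R_{ww_0})$.

Condition 1.3(a) is the one used in [DL25], so the involution is the one defined there. The refinement by weights is treated in §4.

**0.5.** The whole difficulty is the existence of $m(c)$. In [DL25] it is checked separately for types $B$ and $C$, for type $D$, and for each kind of family in the exceptional types. The check uses symbols, formulas for the $b$-invariants, and the tables of [BL78].

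Our starting point is that, for an invertible $m$, the multiplicity $(\xi_m:R_{w_0})$ is a sum of fixed positive numbers with signs. These signs all agree exactly when $m$ satisfies 1.3(a). So it suffices to know that $R_{w_0}$ has multiplicities as large as those of $R_1$, on representations whose degree polynomials have denominators at least as large (Proposition 1.5). We read this off from the action of the Hecke algebra with parameter $-q$ on the cohomology of $X_{w_0}$. The argument uses no value of a $b$-invariant, and it uses the position of a representation of $W$ in $M(\Gamma_c)$ only for the special representation.

Like [DL25], we take the classification [L84, 4.23] as known. In place of the case analysis we use three general facts: the Hecke algebra action just mentioned, Fujiwara's trace formula, and two standard convolution identities on $\mathcal B\times\mathcal B$. Each is stated where it is needed.

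**0.6.** The substitution $q\mapsto-q$ goes back to Ennola [E63]. For unipotent characters in all types, a signed bijection realizing it was obtained case by case in [BMM93]. Its description by an invertible element is that of [DL25], and the formal deductions in 1.4, §3 and §4 follow that paper.

The Hecke algebra action is due to Lusztig [L78]. Lemma 2.2 is not new. It is contained in a theorem of Eteve [Et26a] on roots of the full twist, where the case of $w_0$ is attributed to [L78]. We include a short direct proof which, like Eteve's, reduces to a convolution of standard sheaves. Computing degrees from fixed points is the method of [L76], and Lemma 2.4 is a weak form of the trace identity conjectured in [DM06, §2]. A categorical approach to the dependence on $q$ is developed in [Et26b]; it is not used here.

## 1. THE ELEMENT $m(c)$

**1.1.** Let $\Gamma$ be a product of symmetric groups, as all the groups $\Gamma_c$ are. Let $M(\Gamma)$ be the set of conjugacy classes of pairs $(g,\rho)$, where $g\in\Gamma$ and $\rho$ is an irreducible representation of the centralizer $Z(g)$. Lusztig's pairing is
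$$\langle(g,\rho),(g',\rho')\rangle=\frac1{|Z(g)||Z(g')|}\sum_h\mathrm{tr}(hg'h^{-1},\rho)\,\mathrm{tr}(h^{-1}g^{-1}h,\rho'),$$
where $h$ runs over the elements of $\Gamma$ such that $hg'h^{-1}\in Z(g)$.

We write $\mathbf 1=(1,1)$. For $m=(g,\rho)$ we set $f_m=|Z(g)|/\dim\rho$, a positive integer. We call $m$ *invertible* if $g$ is central and $\dim\rho=1$. Thus

(a) $f_m\le|\Gamma|$, *with equality if and only if $m$ is invertible.*

Let $m=(z,\chi)$ be invertible; note that $z^2=1$ and $\chi^2=1$. We set
$$m*(g,\rho)=(zg,\chi\otimes\rho),\qquad s_m(g,\rho)=\chi(g)\,\mathrm{tr}(z,\rho)/\dim\rho\in\{1,-1\}.$$
Then $y\mapsto m*y$ is an involution of $M(\Gamma)$ preserving $f_y$, and $s_m(\mathbf 1)=1$. Substituting in the formula for the pairing, we find

(b) $\langle x,m*y\rangle=s_m(x)\langle x,y\rangle$ and $\langle x,m\rangle=s_m(x)/f_x$ for $x,y\in M(\Gamma)$.

**1.2.** For $E\in\mathrm{Irr}(W)$ put $R_E=|W|^{-1}\sum_w\mathrm{tr}(w,E)R_w$, so that $R_w=\sum_E\mathrm{tr}(w,E)R_E$. Let $P_E(u)$ be the fake degree of $E$, that is, its graded multiplicity in the coinvariant algebra. Let $b_E$ be the order of vanishing of $P_E$ at $0$, and put $\epsilon_E=(-1)^{b_E}$. By 0.1(a), $w_0$ acts on $E$ by $\epsilon_E$, and $P_E(-u)=\epsilon_EP_E(u)$. Also $P_E(1)=\dim E$.

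For each family $c$, [L84, §4] gives a map $c\to M(\Gamma_c)$, $E\mapsto m_E$, which sends the special representation $E(c)$ to $\mathbf 1$, and signs $\Delta(m)=\pm1$. These data depend only on $W$. By [L84, 4.23], for $m\in M(\Gamma_c)$ we have

(a) $(\xi_m:R_E)=\Delta(m)\langle m_E,m\rangle$ *if $E\in c$, and* $(\xi_m:R_E)=0$ *if $E\notin c$.*

The degree polynomials are given by

(b) $D_\xi(u)=\sum_E(\xi:R_E)P_E(u)$.

In particular,

(c) $D_\xi(1)=(\xi:R_1)$ and $D_\xi(-1)=(\xi:R_{w_0})$.

For $\xi=\xi_m$ write $f_\xi=f_m$. The lowest nonzero coefficient of $D_\xi$ is $\pm1/f_\xi$, see [L84, 4.26]. Since $\dim\xi$ divides $|G^F|$ for every $q$, the polynomial $D_\xi$ divides the order polynomial of $G$ in $\mathbf Q[u]$. Hence

(d) $D_\xi(u)=f_\xi^{-1}u^{a_\xi}\Psi_\xi(u)$, *where $\Psi_\xi$ is a product of cyclotomic polynomials.*

**Theorem 1.3.** *For every family $c$ there is an invertible $m(c)\in M(\Gamma_c)$ such that*

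(a) $s_{m(c)}(m_E)=\epsilon_E\,\epsilon_{E(c)}$ *for all $E\in c$.*

By 1.1(b), condition (a) says that $\langle m_E,m(c)\rangle=(-1)^{b_E-b_{E(c)}}/f_{m_E}$. This is the form it has in [DL25].

**1.4.** Suppose that, for a given $c$, an invertible element $m(c)$ satisfies 1.3(a). For $\xi=\xi_m\in\mathcal U_c$ put $\xi^!=\xi_{m(c)*m}$. This is an involution of $\mathcal U_c$, and $f_{\xi^!}=f_\xi$.

By 1.1(b) and 1.2(a) there is a sign $\kappa$, independent of $E$, such that $(\xi^!:R_E)=\kappa\,\epsilon_E(\xi:R_E)$ for all $E\in\mathrm{Irr}(W)$. Then 1.2(b) gives $D_{\xi^!}(u)=\kappa D_\xi(-u)$. Degree polynomials have positive leading coefficient, so $\kappa=(-1)^{A_\xi}$. Thus

(a) $(\xi^!:R_E)=(-1)^{A_\xi}\epsilon_E\,(\xi:R_E)$ and $D_{\xi^!}(u)=(-1)^{A_\xi}D_\xi(-u)$.

The following result is proved in §2, independently of Theorem 1.3.

**Proposition 1.5.** *There is an injective map $\xi\mapsto\eta$ from $\{\xi\in\mathcal U;\ D_\xi(1)\ne0\}$ to $\mathcal U$ such that $|D_\eta(-1)|=D_\xi(1)$ and $f_\eta\ge f_\xi$.*

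**1.6.** We deduce Theorem 1.3. For a family $c$ put
$$n_c=\sum_{E\in c}\dim E/f_{m_E}>0.$$
Call $c$ *bad* if the theorem fails for it, and suppose that bad families exist. Choose a bad $c$ with $|\Gamma_c|$ maximal and, subject to this, with $n_c$ maximal. Let
$$\mathcal A^\pm=\{\xi\in\mathcal U;\ f_\xi\ge|\Gamma_c|,\ |D_\xi(\pm1)|\ge n_c\}.$$

By 1.5 we have $|\mathcal A^+|\le|\mathcal A^-|$. By 1.4, a family which is not bad contributes equally many elements to $\mathcal A^+$ and to $\mathcal A^-$. The element $\xi_{\mathbf 1}$ of $\mathcal U_c$ lies in $\mathcal A^+$, since $f_{\mathbf 1}=|\Gamma_c|$ and $|D_{\xi_{\mathbf 1}}(1)|=n_c$. It follows that $\mathcal A^-$ contains some $\xi_m$ with $m\in M(\Gamma_{c'})$ and $c'$ bad.

We have $|\Gamma_c|\le f_m\le|\Gamma_{c'}|\le|\Gamma_c|$, so equality holds throughout. Hence $m$ is invertible by 1.1(a), and $n_{c'}\le n_c$ by the choice of $c$. Using 1.1(b) and 1.2(a),(b) we get
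$$n_{c'}\le n_c\le|D_{\xi_m}(-1)|=\Big|\sum_{E\in c'}\epsilon_E\,s_m(m_E)\,\frac{\dim E}{f_{m_E}}\Big|\le n_{c'}.$$
So the signs $\epsilon_Es_m(m_E)$, $E\in c'$, are all equal. Taking $E=E(c')$ shows that their common value is $\epsilon_{E(c')}$. Thus $m$ satisfies 1.3(a) for $c'$, although $c'$ is bad. This contradiction proves Theorem 1.3.

**1.7.** The number of choices for $m(c)$ plays no role in our proof. As in [DL25], it can be read from the definition of the $m_E$.

If $\Gamma_c$ is abelian, $m\mapsto s_m$ identifies the group $M(\Gamma_c)$ with its character group. The number of choices is then the index of the subgroup generated by the $m_E$. In classical types this index is $1$, since the symbols obtained from the special one by exchanging two consecutive unrepeated entries already generate. For $\Gamma_c=S_2$ it is $1$ if $|c|=3$ and $2$ if $|c|=2$.

If $\Gamma_c=S_n$ with $n\ge3$, some $m_E$ has a transposition as its first component. The functions $s_m$ of the two invertible elements differ on this $m_E$.

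So $m(c)$ is unique unless $|c|=2$. In that case [DL25] selects one of the two solutions by means of $\sqrt{-1}$, and our results apply to both.

## 2. THE VARIETY $X_{w_0}$

**2.1.** Proposition 1.5 concerns only data attached to $W$. We may therefore take $G$ semisimple and choose $q$. Fix a prime $r$ not dividing $|W|$. Let $q\ne l$ be a prime with $q\equiv-1\bmod r$, so large that the following holds for all $\xi,\eta\in\mathcal U$ with $\Psi_\xi(1)\ne0$:

(a) *if $\Psi_\xi(-q)$ divides $\Psi_\xi(1)\Psi_\eta(q)$, then $\Psi_\xi(-u)$ divides $\Psi_\eta(u)$ in $\mathbf Z[u]$.*

This is possible because there are finitely many pairs, and a nonzero remainder $\rho(u)$ of $\Psi_\eta(u)$ modulo $\Psi_\xi(-u)$ satisfies $0<|\Psi_\xi(1)\rho(q)|<|\Psi_\xi(-q)|$ for large $q$.

Put $X=X_{w_0}$, an open subset of $\mathcal B$. Let $T$ be an $F$-stable maximal torus of type $w_0$. Then $F(t)=t^{-q}$ on $T$, and $F$ takes each Borel subgroup containing $T$ to its opposite. Fix such a Borel subgroup $B$, with unipotent radical $U$, and put $U^-=F(U)$. By [DL76, 1.17–1.19] we have, compatibly with the left action of $G^F$,

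(b) $X=\tilde X/T^F$, where $\tilde X=\{g\in G;\ g^{-1}F(g)\in U^-\}$.

We write $H_c^\bullet$ and $H^\bullet$ for the direct sums of the cohomology groups with and without compact supports, and ${}^gB'$ for $gB'g^{-1}$.

**Lemma 2.2.** *We have $\dim\mathrm{End}_{G^F}(H_c^\bullet(X))\le|W|$.*

Let $L_y$ and $K_y$ be the extension by zero and the derived direct image of the constant sheaf under $\mathcal O_y\to\mathcal B\times\mathcal B$. Put $K=K_{w_0}$. For the convolution $A\circ A'=Rp_{13!}(p_{12}^*A\otimes p_{23}^*A')$, whose unit is $K_1$, one has up to shift
$$K_y\circ K_{y'}\cong K_{yy'}\ \text{ if }\lambda(yy')=\lambda(y)+\lambda(y'),\qquad L_y\circ K_{y^{-1}}\cong K_1,$$
see [BBM04, 2.2]. Writing $w_0=z^{-1}(zw_0)$, we deduce

(a) $L_z\circ K\cong K_{zw_0}$ up to shift, for all $z\in W$.

By Poincaré duality and 2.1(b), the algebra in the lemma embeds as a vector space in
$$V=(H^\bullet_c(\tilde X)\otimes H^\bullet(X))^{G^F}.$$
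Define $\alpha:G\times\mathcal B\to\mathcal B\times\mathcal B$ by $\alpha(g,B')=({}^{g^{-1}}B',{}^{g^{-1}}F(B'))$. It is smooth, because $dF=0$ and the orbit maps $G\to\mathcal B$ are smooth. We have $\alpha^{-1}(\mathcal O_{w_0})=G\times X$. By smooth base change, $\alpha^*K=\bar{\mathbf Q}_l\boxtimes Rj_*\bar{\mathbf Q}_l$, where $j:X\to\mathcal B$ is the inclusion. This identification is equivariant for the diagonal action of $G^F$, under which $\alpha$ is invariant.

The quotient of $\tilde X\times\mathcal B$ by the free action of $G^F$ is $U^-\times\mathcal B$, via $(g,B')\mapsto(g^{-1}F(g),{}^{g^{-1}}B')$. On this quotient $\alpha$ induces the map $\phi(u,B')=(B',{}^uF(B'))$. Hence
$$V=H_c^\bullet(U^-\times\mathcal B,\phi^*K).$$
We partition $\mathcal B$ into the cells $C_z=\{B';\ (B,B')\in\mathcal O_z\}$, $z\in W$. It suffices to show that each $H_c^\bullet(U^-\times C_z,\phi^*K)$ has dimension $1$.

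Let $B_z\in C_z$ be the point fixed by $T$. Choose a morphism $\sigma:C_z\to U$ with $B'={}^{\sigma(B')}B_z$. In the variables $uF(\sigma(B'))\in U^-$ and $B'\in C_z$, the map $\phi$ is the product of the identity of $C_z$ and the orbit map of $F(B_z)$,
$$U^-\to F(C_z)=\{B'';\ (F(B),B'')\in\mathcal O_z\}.$$
This orbit map is a trivial bundle with fibre an affine space. Up to shift, the space to be computed is therefore
$$H_c^\bullet(C_z\times F(C_z),K)=H_c^\bullet(\{B\}\times F(C_z),L_z\circ K)\cong H_c^\bullet(\{B\}\times F(C_z),K_{zw_0}).$$

Let $B''\in F(C_z)$ be such that $(B,B'')$ is in the support of $K_{zw_0}$, say $(B,B'')\in\mathcal O_y$ with $y\le zw_0$. Since $(B'',F(B))\in\mathcal O_{z^{-1}}$ and $(B,F(B))\in\mathcal O_{w_0}$, we have $\lambda(y)+\lambda(z)\ge\nu$. This forces $y=zw_0$. As $w_0$ is central, $w_0=(zw_0)z^{-1}$ with lengths adding, so there is exactly one such $B''$. The stalk of $K_{zw_0}$ at $(B,B'')\in\mathcal O_{zw_0}$ has dimension $1$. The lemma is proved.

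**2.3.** We recall some facts on Hecke algebras from [GP00, Chapters 7–9]. The generic algebra over $\bar{\mathbf Q}_l(v)$ has the basis $T_w$ and the quadratic relations $(T_s+1)(T_s-v^2)=0$. Its simple modules $E(v)$, $E\in\mathrm{Irr}(W)$, satisfy $\mathrm{tr}(T_w,E(v))\in\mathbf Z[v]$. By [L84, (5.12.2)],

(a) *if $E\in c$ and $\xi\in\mathcal U_c$, then $T_{w_0}$ acts on $E(v)$ by $\epsilon_Ev^{2\nu-a_\xi-A_\xi}$.*

We have $R_1=\sum_E\dim(E)\,\xi_E$ with distinct $\xi_E\in\mathcal U$, and $D_{\xi_E}$ is the generic degree of $E$. Let $P(u)=\sum_wu^{\lambda(w)}$.

The specialization $\mathcal H$ at $v=\sqrt{-q}$ is semisimple, since $-q$ is not a root of unity. The characters $\chi_E$ of its simple modules $E(\sqrt{-q})$ satisfy

(b) $\displaystyle\sum_w(-q)^{-\lambda(w)}\chi_{E'}(T_w)\chi_E(T_{w^{-1}})=\delta_{E,E'}\,\dim(E)\,P(-q)/D_{\xi_E}(-q).$

For $w\in W$ and $B'\in X$, let $t_w(B')$ be the unique $B''$ with $(B',B'')\in\mathcal O_w$ and $(B'',F(B'))\in\mathcal O_{w^{-1}w_0}$. Then $t_w$ is an endomorphism of $X$ commuting with $F$ and with $G^F$. We have $t_{w_0}=F$, and $t_w$ is finite because $t_{w^{-1}w_0}t_w=F$. By [L78, 3.10] (see also [DMR07, 5.4.1]),

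(c) $T_w\mapsto(-1)^{\lambda(w)}t_w^*$ *is a representation of $\mathcal H$ on each $H^i_c(X)$.*

Let $\mu_E\in\mathbf Z$ be the multiplicity of $E(\sqrt{-q})$ in $\sum_i(-1)^iH_c^i(X)$.

**Lemma 2.4.** *For every $E$ we have $\mu_E\ne0$ and $\mu_E\dim(E)/D_{\xi_E}(-q)\in\mathbf Z[1/q]$.*

Fujiwara's theorem ([F97], see [DMR07, §2.2]) states the following. If $t$ is a finite endomorphism of a variety over $F_q$, commuting with $F$, then for large $n$ the number of fixed points of $tF^n$ is its alternating trace on $H_c^\bullet$.

Fix a large even $n$ and let $Y_w\subset X$ be the fixed point set of $t_wF^n$. By 2.3(a), $(F^n)^*=T_{w_0}^n$ acts on $E(\sqrt{-q})$ by a scalar $\theta_E$ which is, up to sign, an integer power of $q$. Thus
$$|Y_w|=(-1)^{\lambda(w)}\sum_E\mu_E\theta_E\chi_E(T_w).$$
By 2.3(b) we obtain

(a) $\displaystyle\theta_E\,\mu_E\dim(E)\,\frac{P(-q)}{D_{\xi_E}(-q)}=\sum_wq^{-\lambda(w)}\,|Y_w|\,\chi_E(T_{w^{-1}}).$

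The right side lies in the ring $\Lambda=\mathbf Z[1/q,\sqrt{-q}]$, and $\Lambda\cap\mathbf Q=\mathbf Z[1/q]$.

The group $G^F$ acts on $Y_w$. By 2.1(b), the stabilizers have order dividing $|T^F|$. Hence $|Y_w|$ is divisible by
$$|G^F|/|T^F|=q^\nu\prod_i\frac{q^{d_i}-1}{q+1}=\pm q^\nu P(-q).$$
Here the $d_i$ are the degrees of $W$, which are even by 0.1(a). Dividing (a) by $P(-q)$ gives the second assertion.

Now let $S=\{t\in T;\ t^r=1\}$. This is an $r$-group, contained in $T^F$ since $r$ divides $q+1$. As $r$ is odd, no root is trivial on $S$. So the fixed points of $S$ on $\mathcal B$ are the $|W|$ Borel subgroups containing $T$. They lie in $X$ and are fixed by $F^n$, while $t_w$ has no fixed point if $w\ne1$. Therefore
$$|Y_w|\equiv\delta_{w,1}|W|\pmod r.$$
The right side of (a) is then congruent to $|W|\dim E$ modulo $r\Lambda$. Since $r$ does not divide $|W|\dim E$, it is nonzero. Thus $\mu_E\neq0$, and the lemma is proved.

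**2.5.** We prove Proposition 1.5. By 2.4, every simple $\mathcal H$-module occurs in $H_c^\bullet(X)$. So the map $\mathcal H\to\mathrm{End}_{G^F}(H_c^\bullet(X))$ is injective, and by 2.2 it is bijective. Hence
$$H_c^\bullet(X)=\bigoplus_EE(\sqrt{-q})\otimes\eta_E,$$
where the $\eta_E$ are distinct irreducible representations of $G^F$. Each $H_c^i(X)$ is stable under $\mathcal H$ and $G^F$, so each summand lies in a single degree. It follows that $\eta_E\in\mathcal U$, that $|\mu_E|=\dim\eta_E$, and that $|(\eta_E:R_{w_0})|=\dim E$.

Write $\xi=\xi_E$ and $\eta=\eta_E$. By 1.2(c), the $\xi_E$ are exactly the elements of $\mathcal U$ whose degree polynomial is nonzero at $1$, and
$$|D_\eta(-1)|=\dim E=D_\xi(1).$$
By 1.2(d) this gives $\Psi_\xi(1)=f_\xi\dim E$ and $|\Psi_\eta(-1)|=f_\eta\dim E$. Lemma 2.4 now says that
$$\frac{\Psi_\xi(1)\,\Psi_\eta(q)}{f_\eta\,\Psi_\xi(-q)}\in\mathbf Z[1/q].$$
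Since $\Psi_\xi(-q)$ is prime to $q$, it divides $\Psi_\xi(1)\Psi_\eta(q)$. By 2.1(a), $\Psi_\xi(-u)$ divides $\Psi_\eta(u)$ in $\mathbf Z[u]$. Setting $u=-1$, we see that $f_\xi\dim E$ divides $f_\eta\dim E$. So $f_\eta\ge f_\xi$, and $\xi_E\mapsto\eta_E$ is the required map.

## 3. PROOF OF THEOREM 0.4

**3.1.** We return to arbitrary $G$ and $q$ as in 0.1. The elements $m(c)$ exist by Theorem 1.3. By 1.4, any choice of them defines an involution of $\mathcal U$ which preserves each $\mathcal U_c$ and satisfies 0.4(a). Since $\mathrm{tr}(ww_0,E)=\epsilon_E\mathrm{tr}(w,E)$, the first formula in 1.4(a) gives
$$(\xi^!:R_{ww_0})=\sum_E\epsilon_E\,\mathrm{tr}(w,E)\,(-1)^{A_\xi}\epsilon_E\,(\xi:R_E)=(-1)^{A_\xi}(\xi:R_w).$$
This is 0.4(b), and the theorem is proved.

## 4. WEIGHT SPACES

**4.1.** Let $R_{w,k}$ be the alternating sum of the parts of weight $k$ of the $H_c^i(X_w)$. By the theorem of Asai and of Digne and Michel (see [L84, 3.8]),

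(a) $\sum_kR_{w,k}\,v^k=\sum_E\mathrm{tr}(T_w,E(v))\,R_E$.

**Theorem 4.2.** *For $\xi\in\mathcal U$, $w\in W$ and $k\in\mathbf Z$ we have*
$$(\xi^!:R_{ww_0,\,k})=(-1)^{A_\xi}(\xi:R_{w,\,2\nu-a_\xi-A_\xi-k}).$$

The ring automorphism $v\mapsto v^{-1}$, $T_w\mapsto T_{w^{-1}}^{-1}$ of the generic algebra specializes to the identity at $v=1$. Twisting by it therefore preserves the isomorphism class of each $E(v)$. Now $T_{ww_0}=T_{w^{-1}}^{-1}T_{w_0}$. If $\xi\in\mathcal U_c$ and $E\in c$, then 2.3(a) gives
$$\mathrm{tr}(T_{ww_0},E(v))=\epsilon_E\,v^{2\nu-a_\xi-A_\xi}\cdot\mathrm{tr}(T_w,E(v))\big|_{v\mapsto v^{-1}}.$$
Multiply by $(\xi^!:R_E)$, use 1.4(a), and sum over $E\in c$. By 4.1(a) we obtain
$$\sum_k(\xi^!:R_{ww_0,k})\,v^k=(-1)^{A_\xi}v^{2\nu-a_\xi-A_\xi}\sum_k(\xi:R_{w,k})\,v^{-k}.$$
Comparing coefficients proves the theorem.

**4.3.** In [DL25, 4.3] the weight on the right is printed with the opposite sign, as $k-2\nu+a_\xi+A_\xi$. The two statements agree for $w=1$. In general the sign must be as in 4.2. For example, take $G=SL_2$, $\xi$ trivial, $w=w_0$ and $k=0$. The left side is $1$, and the trivial representation occurs in $H_c^\bullet(X_{w_0})$ only in weight $2$.
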